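\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\chil{\chi_{\ell}}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{basic}{Basic Reducibility Lemma}
\newtheorem*{reducibility}{Main Reducibility Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{List-coloring the Squares of Planar Graphs\\ without 4-Cycles with $\Delta+2$ Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $\chil(G^2)\le\Delta+2$ for every planar graph $G$ that has no 4-cycles, no 5-cycles, and maximum degree $\Delta\ge26$. This is best possible, and improves the bound $\Delta+3$ that Cranston and Jaeger obtained for $\Delta\ge32$. When $\Delta\ge66$, we reach the same conclusion while forbidding only 4-cycles. For that class the bound was previously known only for $\Delta$ larger than $5\cdot10^{14}$. Both results hold for the Alon--Tarsi number, and hence for online list-coloring.
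\end{abstract}

\section{Introduction}

Two vertices of a graph $G$ are adjacent in its \emph{square} $G^2$ if their distance in $G$ is 1 or 2. Wegner~\cite{wegner} conjectured that $\chi(G^2)\le\lfloor\frac32\Delta\rfloor+1$ for every planar graph with maximum degree $\Delta\ge8$. Havet et al.~\cite{havet} proved this asymptotically, and a proof for large $\Delta$ has recently been announced~\cite{large}. (The coloring parameters that we use are defined in the Appendix.)

Wegner's extremal graphs are full of 4-cycles, and without short cycles one can get much closer to the trivial lower bound $\Delta+1$. For large $\Delta$ this lower bound is attained when the girth is at least 7, but some planar graphs of girth 6 need $\Delta+2$ colors~\cite{girthseven,dvorak}. That many colors suffice for girth 6 and large $\Delta$~\cite{dvorak}; in fact $\Delta\ge17$ is enough, even for list-coloring~\cite{BLP}. Cranston and Jaeger allowed triangles and proved the following.

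\begin{theorem}[\cite{CJ}]\label{thm:CJ}
If $G$ is planar, has no 4-cycles or 5-cycles, and has $\Delta\ge32$, then $V(G)$ can be ordered so that every vertex is preceded by at most 3 of its neighbors in $G$ and at most $\Delta+2$ of its neighbors in $G^2$. Hence $\chil(G^2)\le\Delta+3$.
\end{theorem}

Zhu, Gu, Sheng, and L\"u~\cite{ZGSL} extended the bound $\chil(G^2)\le\Delta+3$ to all $\Delta\ge26$. The optimal bound $\Delta+2$ has been reached only for very large $\Delta$. For ordinary coloring, Dong and Xu~\cite{DX} proved it in the same class when $\Delta\ge185760$. For list-coloring, Bonamy, Cranston, and Postle~\cite{BCP} proved it for girth 5 when $\Delta\ge1730^2+1$. Choi, Cranston, and Pierron~\cite{CCP} proved it for all planar graphs without 4-cycles when $\Delta\ge23769500^2$. They also showed that if only finitely many cycle lengths are forbidden, then no bound of the form $\Delta+C$ holds unless one of these lengths is 4.

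We prove the optimal bound with small thresholds.

\begin{mainthm}
Let $G$ be a planar graph with maximum degree $\Delta$ and no 4-cycles. Suppose that
\begin{enumerate}
\item[(a)] $\Delta\ge26$ and $G$ has no 5-cycles, or
\item[(b)] $\Delta\ge66$.
\end{enumerate}
Then $G^2$ has an Alon--Tarsi orientation in which every outdegree is at most $\Delta+1$.
\end{mainthm}

The examples of girth 6 mentioned above show that $\Delta+1$ cannot be lowered. Some hypothesis on $\Delta$ is needed, since there is a subcubic planar graph of girth 6 whose square is not 5-colorable~\cite{LV}. Also, the orientation cannot be required to come from an ordering, as it does in Theorem~\ref{thm:CJ}: if we join two vertices by $\Delta$ paths of length 3, then the square has minimum degree $\Delta+2$.

The theorems of Alon and Tarsi~\cite{AT} and Schauz~\cite{schauz}, stated in the Appendix, give two consequences.

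\begin{cor}
If $G$ is planar, has no 4-cycles or 5-cycles, and has $\Delta\ge26$, then $\chil(G^2)\le\chi_p(G^2)\le\Delta+2$.
\end{cor}

\begin{cor}
If $G$ is planar, has no 4-cycles, and has $\Delta\ge66$, then $\chil(G^2)\le\chi_p(G^2)\le\Delta+2$. In particular, this holds for planar graphs of girth 5 with $\Delta\ge66$.
\end{cor}

Our outline comes from~\cite{BCP,CCP}. We contract stars around vertices of high degree, find a star whose edges fall into few parallel classes, and reduce inside these classes. Two changes account for the smaller thresholds. First, we choose the centers of the stars as a greedy dominating set, rather than as the vertices of degree at least $\sqrt\Delta$. Second, we replace the kernel method by a reducibility lemma that applies to very narrow classes. Its proof expands the polynomial of a clique as a Vandermonde determinant, a standard device (compare~\cite{HJ}).

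\subsection{Reducibility}

For the induction, it is convenient to color only part of the square.

\begin{theorem}\label{helper}
Let $G$ be a planar graph with no 4-cycles and with maximum degree at most $k$. Suppose that (a) $k\ge26$ and $G$ has no 5-cycles, or (b) $k\ge66$. For every $S\subseteq V(G)$, the graph $G^2[S]$ has an Alon--Tarsi orientation with all outdegrees at most $k+1$.
\end{theorem}

Call such an orientation \emph{good}. Fix $k$ and one of the two cases. Choose a counterexample $(G,S)$ that minimizes $|S|$ and, subject to this, $|V(G)|+|E(G)|$. Embed $G$ in the plane and let $\Gamma=G^2[S]$. The vertices outside $S$ are \emph{ghosts}. We write $N(v)$ and $N[v]$ for open and closed neighborhoods in $G$.

Suppose that $\emptyset\ne Z\subseteq S$. By minimality, $\Gamma-Z$ has a good orientation. If we direct all edges between $Z$ and $S\setminus Z$ away from $Z$, then no Eulerian subgraph uses any of them. So every Alon--Tarsi orientation of $\Gamma[Z]$ extends in this way to an Alon--Tarsi orientation of $\Gamma$.

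\begin{basic}
Every vertex of $\Gamma$ has degree at least $k+2$ in $\Gamma$. The graph $G$ is connected and has minimum degree at least 2. No two ghosts are adjacent, and no ghost of degree 2 lies on a triangle.
\end{basic}

\begin{proof}
For the first statement, take $|Z|=1$ above. It follows that each vertex of $S$ has degree at least 2 in $G$. If $G$ is disconnected, then some component gives a smaller counterexample. Finally, $\Gamma$ does not change when we delete an edge between ghosts, a ghost of degree at most 1, or a ghost of degree 2 on a triangle.
\end{proof}

\begin{reducibility}
The graph $\Gamma$ does not contain a nonempty clique $A=\{x_1,\dots,x_n\}$, an initial segment $T=\{x_1,\dots,x_t\}$, and a set $B=\{y_1,y_2,\dots\}$ disjoint from $A$ such that the following hold in $\Gamma$.
\begin{enumerate}
\item[(i)] For $i\le t$, vertex $x_i$ has at most $k+1$ neighbors outside $B\cup\{x_1,\dots,x_{i-1}\}$.
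\item[(ii)] For $i>t$, vertex $x_i$ has at most $k+1$ neighbors outside $\{x_1,\dots,x_{i-1}\}$, and at most $i-t-1$ neighbors in $B$.
\item[(iii)] Each $y_i$ has at most $k+1$ neighbors outside $(A\setminus T)\cup\{y_1,\dots,y_{i-1}\}$.
\end{enumerate}
\end{reducibility}

\begin{proof}
Suppose that it does, and let $Z=A\cup B$. Within $A$ and within $B$, direct each edge toward the larger index. Direct the other edges of $\Gamma[Z]$ from $A\setminus T$ to $B$ and from $B$ to $T$. When we extend this orientation to $\Gamma$ as above, all outdegrees are at most $k+1$. So it suffices to show that the outdegree monomial $M$ of our orientation of $\Gamma[Z]$ has a nonzero coefficient in the graph polynomial of $\Gamma[Z]$.

Up to sign this polynomial is $VQ$, where $V=\prod_{i<j}(x_i-x_j)$ and $Q$ is the product over the remaining edges. The terms of $V$ are $\pm\prod x_i^{\alpha_i}$, one for each permutation $\alpha$ of $0,\dots,n-1$. Consider a term that contributes to $M$. Let $b_i$ be the number of neighbors of $x_i$ in $B$. The exponent of $x_i$ in $M$ is $n-i$ for $i\le t$, and is $n-i+b_i\le n-t-1$ for $i>t$. So the $t$ largest values of $\alpha$ occur on $T$, which forces $\alpha_i=n-i$ for $i\le t$. For $i>t$, the degree of $Q$ in $x_i$ is $b_i$, so $\alpha_i\ge n-i$. Summing shows that $\alpha_i=n-i$ for all $i$.

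Thus the desired coefficient is, up to sign, that of $M/\prod x_i^{n-i}$ in $Q$. This is the outdegree monomial of our orientation of $\Gamma[Z]-E(\Gamma[A])$, which is acyclic. Hence the coefficient is $\pm1$.
\end{proof}

\section{Proof of the Main Theorem via Discharging}

We first use discharging in a contraction of $G$ to find a vertex $u$ whose surroundings consist of at most five ladder-like strips. If $u$ has many neighbors in $S$, then the Main Reducibility Lemma applies. If it has few, then one of them has degree at most $k+1$ in $\Gamma$.

\subsection{Hubs and the Discharging Rule}

Let $s(v)=|N[v]\cap S|-1$. So if $x\in S$ is adjacent to $v$, then $N[v]$ contains exactly $s(v)$ of the neighbors of $x$ in $\Gamma$. Order $V(G)$ by nondecreasing $s$, and let $S_0$ consist of those $x\in S$ that are not last in $N[x]$.

Start with $U=V(G)$. Examine the vertices with $s\le10$ in order, and delete each from $U$ unless this would leave some $x\in S_0$ with $N[x]\cap U=\emptyset$. The vertices that remain in $U$ are the \emph{real hubs}. Now consider each vertex $x$ with $N[x]\cap U=\emptyset$. If $x\in S$ or $d(x)\ge6$, then attach to $x$ a new pendant ghost, called a \emph{dummy hub}. This creates no cycles and does not change $\Gamma$. Every vertex that is not a hub has $s\le10$.

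Each non-hub that is adjacent to a hub chooses one such hub and becomes its \emph{child}. A hub and its children form a \emph{star}. A child is \emph{private} if it is adjacent to only one hub. The vertices in no star are ghosts of degree 2, 3, 4, or 5, which we call \emph{connectors}. The neighbors of a connector lie in $S$, and are children of distinct hubs because $G$ has no 4-cycles.

Let $x$ be a child of a hub $v$. It has at most one neighbor in $N(v)$, called its \emph{mate}. If $x\in S$, then its \emph{outer neighbors} are its neighbors in $\Gamma$ outside $N[v]$, and their number is its \emph{cost} $c(x)$. Thus
\begin{equation}\label{eq:cost}
k+2\le d_\Gamma(x)=s(v)+c(x),\qquad\text{and in particular}\qquad c(x)\ge2.
\end{equation}

A \emph{mate edge} joins two children, one of which is the mate of the other. A private child lies on at most one mate edge. Form a plane multigraph $G'$ by deleting all mate edges and replacing each connector by new edges, called \emph{links}. A connector of degree 2 becomes one link between its neighbors. A connector of degree $d\ge3$ becomes a cycle of $d$ links through its neighbors, bounding a face. Each mate edge lies on a triangle with a hub, so $G'$ is connected. We regard each mate edge as drawn inside a face of $G'$.

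The edges of $G'$ between distinct stars are \emph{connections}; every other edge joins a hub to its child. A child with no connections is a \emph{leaf}. By the Basic Reducibility Lemma, a leaf has a mate and lies in $S$. So, by~\eqref{eq:cost}, the mate of a leaf with hub $v$ has at least two neighbors in $S\setminus N[v]$.

Contract each star of $G'$ to its hub. The result is a connected loopless plane multigraph $H$ whose edges are the connections. It has at least two vertices, since otherwise $|S|\le k+1$. Give charge $-2$ to each vertex of $H$ and charge $\ell(f)-2$ to each face $f$, where $\ell(f)$ is its length. By Euler's formula, the total is $-4$. We use a single rule.

\begin{itemize}
\item[\textbf{R}:] Each face divides its charge equally among its corners, and each corner passes its share to its vertex.
\end{itemize}

Some hub ends with negative charge. \emph{Fix such a hub $u$, and let $\sigma=|N(u)\cap S|$.} Note that $s(u)\le\sigma$. A \emph{break} is a corner at $u$ in a face of length at least 3. If there is none, then we declare one arbitrary corner at $u$ to be a break. Let $J$ be the number of breaks. A corner of a 3-face gives $\frac13$, and a corner of a longer face gives at least $\frac12$. Hence
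\begin{equation}\label{eq:J}
J\le5,\quad\text{and at most $11-2J$ breaks lie in faces of length at least 4.}
\end{equation}

\subsection{Bundles}

The breaks cut the cyclic sequence of connections at $u$ into $J$ \emph{bundles}. Consider a bundle $e_1,\dots,e_r$, read from left to right. Successive connections bound 2-faces of $H$, so they all lead to the star of a single hub $v$. Each connection in the bundle is one of the following:
\begin{itemize}
\item the edge $uv$;
\item an edge $uw$ or $wv$, where $w$ is the unique common neighbor of $u$ and $v$, which we then call the \emph{shared vertex} of the bundle;
\item a \emph{rung}, which joins a child of $u$ to a child of $v$. It is \emph{short} if it is an edge of $G$, and \emph{long} if it is a link.
\end{itemize}
Each vertex lies on at most one short rung of the bundle. No end of a rung is adjacent to both $u$ and $v$, since then the rung would be a mate edge or would give a 4-cycle. The neighbor of $w$ in $N(u)$, if it exists, is denoted $w^*$.

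List the ends of the rungs in the star of $u$ from left to right, merging consecutive repetitions. This list is the \emph{row} $X$. Define the row $Y$ in the star of $v$ in the same way. A child that is an end of some $e_i$ is \emph{exposed} if it is an end of $e_1$ or $e_r$, and is \emph{sheltered} otherwise. The connections at any child are cyclically consecutive in $H$. So every entry of a row, except perhaps the first and the last, is sheltered. (The first and last entries might be the same vertex. We still treat them as different entries.)

\begin{lemma}\label{lem:shelter}
Let $z$ be sheltered in a bundle.
\begin{enumerate}
\item[(i)] The connections at $z$ are consecutive members of this bundle. The links among them come from connectors of degree 2, and no two of them have the same pair of ends.
\item[(ii)] If $z$ lies in a row, then $z$ is private. Its mate, if any, is $w$ or lies in the same row, and is an end of the connection just before or just after those at $z$.
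\item[(iii)] If $z=w$, then each neighbor of $z$ other than $u$ and $v$ is a child of $u$ or $v$, and is either a leaf or an end of the connection just before or just after the one at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The connections at $z$ form a cyclic interval that avoids $e_1$ and $e_r$. So they lie in the bundle and border only 2-faces. Two with the same ends would give a 4-cycle, or a ghost of degree 2 on a triangle. This proves (i), and shows that $z$ is private if it lies in a row.

A mate edge at $z$ is drawn in a face of $G'$ between some $e_i$ and $e_{i+1}$, at least one of which has end $z$. The boundary of this face contains only ends of $e_i$ and $e_{i+1}$, the hubs $u$ and $v$, and leaves of their stars. This proves (iii). If $z$ lies in a row, then it has at most one neighbor in $S$ outside the closed neighborhood of its hub, so its mate is not a leaf. This proves (ii).
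\end{proof}

For a child $x$ of $u$, let $j(x)$ be the number of breaks at which both connections have end $x$. Call $x$ a \emph{fork} if $j(x)\ge1$; there are at most five forks. A \emph{piece} of $x$ is a maximal run of consecutive connections at $x$ within one bundle. Thus $x$ has at most $j(x)+1$ pieces, at most two in any bundle, and at least $j(x)-1$ bundles consist entirely of connections at $x$. Each piece of a fork contains the first or last connection of its bundle.

\begin{lemma}\label{lem:cost}
Let $x\in S$ be a private child of $u$, and suppose that $s\le m$ for all its neighbors other than $u$. (This always holds with $m=10$.) The following account for all outer neighbors of $x$.
\begin{enumerate}
\item[(i)] Each short rung $xy$ accounts for at most $m$, namely those in $N[y]$.
\item[(ii)] Each long rung at $x$ accounts for its other end. A piece of $x$ has at most four long rungs, and at most two in case (a).
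\item[(iii)] Connectors of degree 4 or 5 account for at most $\min\{2j(x),\,22-4J\}$ more.
\item[(iv)] The mate of $x$ accounts for at most $m-1$. If it is private, then it accounts only for the ends of its own short rungs.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. A connector of degree 4 or 5 adjacent to $x$ has at most two neighbors other than $x$ that are not linked to $x$ by it. It also gives a break counted by $j(x)$, in a face of length at least 4. So (iii) follows from~\eqref{eq:J}. For (iv), note that $u$ or the mate lies in $S$, and neither is an outer neighbor.

For (ii), let $y_-$ and $y_+$ be the ends in $Y$ of the first and last rungs of a piece. Suppose that a long rung of the piece ends at $y\notin\{y_-,y_+\}$. Then $y$ is sheltered, lies in $S$, and has no other connection. Since $c(y)\ge2$, it has a mate $y'$ with a neighbor in $S\setminus N[v]$ other than $x$. By Lemma~\ref{lem:shelter}, $y'$ is the end of a rung of the piece. This gives a cycle of length 4 or 5, so $y$ cannot exist in case (a). In case (b) we must have $y'\in\{y_-,y_+\}$, since otherwise $y'$ too is sheltered with only one connection. So there are at most two choices for $y$. Finally, distinct long rungs at $x$ have distinct ends.
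\end{proof}

\begin{lemma}\label{lem:witness}
If $\sigma\le10$, then $u$ has a private child $x\in S$ to which Lemma~\ref{lem:cost} applies with $m=s(u)$ if $u$ is real, and with $m=5$ if $u$ is a dummy. In the latter case $s(u)=0$ and $x$ has no mate.
\end{lemma}

\begin{proof}
Suppose that $u$ is real. When we examined $u$, some $x\in S_0$ had $N[x]\cap U=\{u\}$. All other vertices of $N[x]$ had already been deleted, so $u$ is last in $N[x]$. Hence $x\ne u$, and $x$ is as required.

Suppose that $u$ is a dummy, with child $x$. The original neighbors of $x$, other than connectors, lie in distinct stars and are joined to $x$ by connections. So there are at most $J\le5$ of them. A ghost is adjacent to no connector, so $x$ is not a ghost of degree at least 6. Thus $x\in S\setminus S_0$ and $s(x)\le5$, and $x$ is last in $N[x]$.
\end{proof}

At each break, \emph{mark} the children of $u$ that are ends of its two connections. If both connections have the same child as an end, then also mark the mate of this fork. At most ten vertices are marked. A private child of $u$ is \emph{interior} if it lies in $S$, is unmarked, and has either no mate or a private mate. Its mate is not a fork. So an interior vertex is not a leaf, and is sheltered in the row $X$ of some bundle. By Lemma~\ref{lem:shelter}, a vertex of $X\cap S$ between two interior vertices is also interior, unless its mate is $w$.

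For a bundle $R$, let $q(R)$ be its number of interior vertices. Let $\varepsilon(R)=0$ if $R$ contains only rungs, and let $\varepsilon(R)=2$ otherwise. A vertex of $N(u)\cap S$ that is neither marked nor interior is $v$ for a bundle containing $uv$, or is $w$ or $w^*$ for some bundle. If $u$ and $v$ are adjacent, then $w^*=v$. Therefore
\begin{equation}\label{eq:count}
\sigma\le10+\sum_R\bigl(q(R)+\varepsilon(R)\bigr).
\end{equation}

When we use the Main Reducibility Lemma, $A$ will consist of children of $u$, and $B$ will be disjoint from $N[u]$. Since $|N[u]|\le k+1$, conditions (i) and (ii) follow from these two conditions.
\begin{enumerate}
\item[(i$'$)] For $i\le t$, vertex $x_i$ has at most $i$ outer neighbors outside $B$.
\item[(ii$'$)] For $i>t$, we have $c(x_i)\le i$, and $x_i$ has at most $i-t-1$ outer neighbors in $B$.
\end{enumerate}
Note that (ii$'$) is automatic when $i\ge t+1+c(x_i)$.

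\subsection{Graphs without 4-Cycles and 5-Cycles}

Here we prove case (a). The absence of 4-cycles and 5-cycles gives two facts about each bundle.
\begin{enumerate}
\item[(F1)] If it contains $uv$, then it has no rungs. If it has a shared vertex $w$, then it has no short rungs, and no neighbor of $w$ is an end of one of its rungs.
\item[(F2)] An end of a short rung lies on no other rung of the bundle, except perhaps a long rung with the same two ends. Its mate lies on no short rung of the bundle.
\end{enumerate}
The exception in (F2) needs a connector of degree at least 3, so it occurs only when the end in $X$ is a fork.

If $x\in X$ is sheltered and has a short rung $xy$, then (F2) shows that $y$ is sheltered. So this rung accounts only for $v$, $y$, and the mate of $y$. In particular, an interior vertex with a short rung has cost at most 3.

An interior vertex $x$ with no short rung has cost exactly 2. Otherwise it has two long rungs and its mate has a short rung. These three rungs are consecutive, and the end $y\in Y$ of the middle one has no other connection. Since $c(y)\ge2$, vertex $y$ has a mate, which is the end of one of the other two rungs. This gives a 5-cycle. So $x$ has a \emph{left} and a \emph{right} outer neighbor in $Y$. They arise from consecutive rungs, at least one of which is a long rung at $x$, and they are not mates.

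\begin{lemma}\label{lem:cheap}
If $x,x',x''$ are interior vertices of a bundle, in this order, then some interior vertex between $x$ and $x''$ inclusive has cost 2. Every bundle $R$ with $q(R)+\varepsilon(R)\ge3$ has an interior vertex of cost 2.
\end{lemma}

\begin{proof}
If $c(x')=3$, then $x'$ has a short rung $x'y$, and $y$ has a mate $y'$. The rung at $y'$ next to $x'y$ is long by (F2). Its end in $X$ lies in $S$ and between $x$ and $x''$ inclusive, so it is interior and has cost 2. The second statement follows, using (F1) when $\varepsilon(R)=2$.
\end{proof}

\begin{lemma}\label{lem:twenty}
We have $\sigma\le20$.
\end{lemma}

\begin{proof}
Suppose not. By~\eqref{eq:count} and Lemma~\ref{lem:cheap}, some child of $u$ has cost 2. So $s(u)=k$ and $N[u]\subseteq S$, and $\sum(q+\varepsilon)\ge16$. Let $R$ maximize $q+\varepsilon$; this maximum is at least 4. Let $W$ consist of the first four interior vertices of $R$ if $\varepsilon(R)=0$, and the first two otherwise. They are consecutive in $X$. Either another bundle has $q+\varepsilon\ge3$, or $q(R)+\varepsilon(R)\ge8$. In both cases some interior vertex $x_0\notin W$ has cost 2.

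\emph{Case 1: there are consecutive $x,x'\in W$ such that $x$ has a long rung to its outer neighbor $y$ on the side of $x'$.} Say that this is the right side. The rung that gives $x$ its left outer neighbor ends to the left of $y$. The short rung of $x'$, or else the rung that gives $x'$ its right outer neighbor, ends to the right of $y$. Every rung between these two is at $x$ or $x'$. So $y$ is sheltered, and its rungs are long and go to $x$ or $x'$.

Suppose that $y$ has a mate $y'$. By (F1), $y'\ne w$. Also $y'$ is not the left outer neighbor of $x$. If $x'$ had a rung to $y$, then $y'$ would be its right outer neighbor, which is again impossible. So $y'$ is the end of the first rung of $x'$. It is sheltered, and by (F2) it has no short rung except possibly to $x'$. Hence, whether or not $y$ has a mate, its outer neighbors lie in $\{x,x'\}$. Now the Main Reducibility Lemma applies with $A=(x,x_0,x')$, $t=1$, and $B=(y)$.

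\emph{Case 2: there is no such pair.} By (F1) we have $\varepsilon(R)=0$, so $W=(x_1,x_2,x_3,x_4)$. Further, $x_2$ and $x_3$ have short rungs, say $x_2y$ and $x_3y'$. Suppose that $y$ has a mate. By (F2), it is the end of the last rung of $x_1$, and this rung is long. Since Case 1 fails, the right outer neighbor of $x_1$ is $y$, and $x_1$ and $x_2$ are mates. This gives a 5-cycle. So $y$ has no mate, and neither does $y'$.

Now $x_2$ has outer neighbors $v,y$, and $x_3$ has outer neighbors $v,y'$. The outer neighbors of $y$ lie in $\{u,x_1,x_2\}$, and those of $y'$ lie in $\{u,x_3,x_4\}$. So the Main Reducibility Lemma applies with $A=(x_2,x_0,x_1,x_3,x_4)$, $t=1$, and $B=(y',y)$.
\end{proof}

A bundle has \emph{type I} if it contains $uv$, \emph{type III} if it contains only rungs, and \emph{type II} otherwise. Each bundle hands out at most two \emph{tokens}. Type I gives them to $v$ and $w$, and type II gives them to $w$ and $w^*$, when these exist. Type III gives them to the ends of $e_1$ and $e_r$ in $X$. Every neighbor of $u$ that is not a private child gets a token, and so does every private child whose mate is not private.

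\begin{lemma}\label{lem:tokens}
Every private child of $u$ in $S$ has at least two tokens. Hence $\sigma\le10$.
\end{lemma}

\begin{proof}
Let $x$ be such a child with at most one token. We bound $c(x)$ using Lemma~\ref{lem:cost} with $m=10$. By (F2), a piece with a short rung accounts for at most $m$ in total. A private mate accounts for at most one outer neighbor for each type III bundle in which $x$ has no short rung.

Suppose that $x$ is not a fork. If it has a short rung but no token from that bundle, then it is sheltered. So $c(x)\le\max\{3+4,\,2+5\}=7$ if $x$ has no token, and $c(x)\le\max\{10+4,\,3+9\}=14$ if it has one.

Suppose that $x$ is a fork. It does not fill a whole bundle, so $j(x)=1$. Each of its pieces in a type III bundle gives it a token. So $c(x)\le2+2+2+5=11$ if $x$ has no token. If its token comes from its mate, then $c(x)\le2+2+2+9=15$. If its token comes from a piece, then the other piece lies in a type II bundle, and $c(x)\le10+2+2+3=17$.

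By~\eqref{eq:cost}, every child of $u$ in $S$ has cost at least $28-\sigma\ge8$. So those without tokens are forks, and $\sigma\le15$. Now all these costs are at least 13, so every vertex of $N(u)\cap S$ has a token, and $\sigma\le10$. Thus all these costs are at least 18.
\end{proof}

Take $x$ and $m$ from Lemma~\ref{lem:witness}, and write $j=j(x)$. We finish case (a) by showing that $d_\Gamma(x)\le27$, contrary to~\eqref{eq:cost}.

The rungs of $x$ in any one bundle account for at most $\max\{m,4\}$. So if $u$ is a dummy, then $d_\Gamma(x)\le5J+(22-4J)\le27$. If $u$ is real and $m\le3$, then $d_\Gamma(x)\le3+4J+(22-4J)+2=27$. Assume now that $u$ is real and $4\le m\le\sigma$. Since $x$ has two tokens, $\sigma\le9$. So if $j=0$, then $d_\Gamma(x)\le3m-1\le26$. If $j=J$, then $x$ holds all tokens except possibly those of one bundle, which gives the contradiction $\sigma\le3$.

Thus $1\le j<J$. Now $x$ fills $j-1$ \emph{middle} bundles and has one piece in each of two further \emph{side} bundles. Let $D$ be the number of side bundles of type III; the other side bundles have type II. Let $\delta=1$ if $x$ has a mate that is not private, or a mate with a short rung in a bundle containing no piece of $x$. Otherwise let $\delta=0$. Put
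\[
n=D+\delta\qquad\text{and}\qquad i=(j-1)+(5-J).
\]

To bound $\sigma$, give weight 1 to each token handed to a vertex in the role of $v$ or $w$, weight 0 to the tokens of $x$, and weight $\frac12$ to all other tokens. By Lemma~\ref{lem:tokens}, the total weight is at least $\sigma-1$. Every bundle has weight at most 2, and middle bundles have weight 0. A side bundle has weight at most $\frac12$ if it has type III, and at most $\frac32$ if it has type II. If $\delta=1$, then some bundle with no piece of $x$ has weight at most 1: it either has type III, or has type II with $w^*=x$. Hence
\[
m\le\sigma\le10-2i-n.
\]

A middle bundle, or a side bundle of type III, accounts for at most $m$ outer neighbors of $x$. This remains true if we include a short rung at the mate of $x$, since then the total is at most 3 by (F2). So Lemma~\ref{lem:cost} gives
\begin{align*}
d_\Gamma(x)&\le m+m(j-1+D)+2(2-D)+\delta(m-1)+2+4(5-J)\\
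&\le(10-2i-n)(1+i+n)+(6-2D-\delta).
\end{align*}
The two summands on the last line are bounded as follows.
\[
\begin{array}{c|cccc}
 & n=0 & n=1 & n=2 & n=3,\ i\ge1\\ \hline
(10-2i-n)(1+i+n) & 18 & 21 & 24 & 25\\
6-2D-\delta & 6 & 5 & 3 & 1
\end{array}
\]
It remains to consider $n=3$ and $i=0$, where $j=1$ and $m\le7$. If some piece of $x$ has no short rung, then $d_\Gamma(x)\le m+m+2+2+(m-1)\le24$. Otherwise the pieces have short rungs $xy$ and $xy'$. By (F2), a connector $z$ of degree at least 3 adjacent to $x$ would give the 4-cycle $xyzy'$. So there is no such connector, and $d_\Gamma(x)\le4m-1\le27$. This proves case (a).

\subsection{Graphs without 4-Cycles}

Now we prove case (b), so $k\ge66$. By Lemma~\ref{lem:cost}, each private child $x\in S$ of $u$ satisfies
\begin{equation}\label{eq:crude}
c(x)\le(j+1)(m+4)+2j+(m-1),\qquad\text{where }j=j(x).
\end{equation}
For $m=10$ the right side is $16j+23$.

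An interior vertex is \emph{dirty} if it has a short rung to an exposed vertex, and is \emph{clean} otherwise. Each bundle has at most two dirty vertices. A clean vertex has cost at most 8: its short rung accounts for at most three outer neighbors, its long rungs for at most four, and its mate for at most one.

\begin{lemma}\label{lem:many}
There are at least 40 interior vertices, and at least 30 of them are clean. If one has cost 2, then there are at least 46 interior vertices.
\end{lemma}

\begin{proof}
If a clean vertex exists, then $\sigma\ge s(u)\ge k+2-8\ge60$. If one has cost 2, then $\sigma\ge66$. In these cases the lemma follows from~\eqref{eq:count}.

Suppose that no vertex is clean. Then $\sigma\le30$ by~\eqref{eq:count}. Each private child of $u$ in $S$ has cost at least 38, so it is a fork by~\eqref{eq:crude}. Each bundle supplies at most two neighbors of $u$ that are not private children, so $\sigma\le15$. Now each private child in $S$ has cost at least 53. So it has $j\ge2$ and fills a whole bundle, whence $\sigma\le10$.

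Take $x$ and $m$ from Lemma~\ref{lem:witness}, with $j=j(x)\le5$. If $u$ is a dummy, then $d_\Gamma(x)\le6\cdot9+10=64$. Otherwise, since $x$ fills at least $j-1$ bundles, $m\le\sigma\le1+2(6-j)$. Now~\eqref{eq:crude} gives
\[
d_\Gamma(x)\le(13-2j)(j+3)+6j+3\le63.
\]
Both bounds contradict~\eqref{eq:cost}.
\end{proof}

Let $A$ be the set of all private children of $u$ that lie in $S$ and are not forks. It contains every interior vertex, and its members have cost at most 23. We will order $A$ and choose $T$ and $B$ so that the Main Reducibility Lemma applies.

Consider a bundle with an interior vertex. An interior vertex $x$ \emph{reaches} an entry $y$ of $Y$ if
\begin{itemize}
\item $x$ has a rung to $y$, or
\item the mate of $x$ has a short rung to $y$, or
\item $x$ has a short rung to an entry that is next to $y$ in $Y$ and is the mate of $y$.
\end{itemize}
By Lemma~\ref{lem:shelter}, a clean vertex reaches all of its outer neighbors other than $v$. Let $y_1,\dots,y_p$ be the shortest interval of $Y$ containing every entry reached by an interior vertex. We call $y_3,\dots,y_{p-2}$ \emph{free}. A free vertex may be a ghost.

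\begin{lemma}\label{lem:free}
If $y\in S$ is free, then all of its outer neighbors lie in $A\cup\{u\}$. Those that are interior belong to this bundle and reach $y$.
\end{lemma}

\begin{proof}
Since $y_1$ is reached, there is a rung $e$ that either ends at $y_1$, or is short and ends at $y_2$. We can choose it so that its end in $X$ is interior, or else $e$ is short and this end is the mate of an interior vertex. Choose $e'$ symmetrically for $y_p$, and let $I$ be the interval of connections from $e$ to $e'$. Neither $e$ nor $e'$ is at a fork, so no connection in $I$ is at a fork. Hence the end in $X$ of each rung in $I$ is a ghost or lies in $A$. The rungs at $y$ lie strictly inside $I$.

By Lemma~\ref{lem:shelter}, an outer neighbor of $y$ other than $u$ is the end of a rung at $y$, or the mate of a vertex $x$ with a short rung $xy$, or a neighbor of the mate $y'$ of $y$. We have handled the first kind.

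Consider the second kind. If $x$ is interior, then its mate is private and is not a fork. Otherwise $x$ is not an end of $e$ or $e'$, since it has only one short rung. So its rungs lie strictly inside $I$. Its mate is not $w$, since $xyvw$ would be a 4-cycle. Thus its mate is the end of a rung in $I$.

Consider the third kind. If $y'\in Y$, then $y'$ is one of $y_2,\dots,y_{p-1}$. So it is sheltered, and its short rung, if any, lies in $I$. If $y'=w$, then the connection at $w$ lies strictly inside $I$. By Lemma~\ref{lem:shelter}(iii), the only vertex to consider is $w^*$, which is a leaf or the end of a rung in $I$. So $w^*$ is a ghost or lies in $A$, and it is not interior.

The last statement of the lemma follows from this list of possibilities.
\end{proof}

An interior vertex is \emph{thin} if it has no short rung and reaches exactly two entries, and is \emph{thick} otherwise. Thin vertices are clean and have cost 2.

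Let $x$ be an interior vertex with no short rung. It reaches at least two entries, and its \emph{span} is the interval of $Y$ from the first of these to the last. Group $x$ with its mate if that mate has a short rung, and otherwise let $x$ form a group by itself. These groups are disjoint, and the rungs of each group are consecutive. So distinct spans share at most an endpoint, and an entry strictly inside a span has rungs only to the corresponding group. The short rung of the mate, if present, goes to an endpoint of the span.

For a thick vertex $x$, define $\pi(x)\in\{1,\dots,p\}$ as follows. If $x$ has a short rung, then $\pi(x)$ is the index of its end. Otherwise $x$ reaches at least three entries, and $\pi(x)$ is the index of one that is strictly inside its span. In both cases $x$ has a rung to $y_{\pi(x)}$. By the previous paragraph, $\pi$ is injective and takes no value strictly inside the span of a thin vertex. Let $z_1,\dots,z_g$ be the thick vertices of the bundle, from left to right. The order of the rungs gives
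\begin{equation}\label{eq:pi}
\pi(z_1)<\dots<\pi(z_g),\quad\text{and $z_a$ reaches only indices from $\pi(z_{a-1})$ to $\pi(z_{a+1})$,}
\end{equation}
where we omit a bound that is undefined.

\begin{lemma}\label{lem:tops}
Let $2\le b\le g-4$. There is an ordered set $B\subseteq S$ of free vertices with these properties.
\begin{enumerate}
\item[(1)] Condition (iii) of the Main Reducibility Lemma holds for $B$ whenever $T$ is a set of interior vertices whose members in this bundle are among $z_2,\dots,z_b$.
\item[(2)] The vertices $z_2,\dots,z_b$ are clean. Outside $B$, vertex $z_2$ has at most three outer neighbors, $z_3$ has at most two (if $b\ge3$), and each of $z_4,\dots,z_b$ has at most one.
\item[(3)] No thick vertex other than $z_1,\dots,z_{b+3}$ has an outer neighbor in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=\pi(z_{b+1})+1$. By~\eqref{eq:pi}, $h\le p-2$. Let $B$ be the sequence $y_h,y_{h-1},\dots,y_3$ with its ghosts omitted.

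For $2\le a\le b$, vertex $z_a$ reaches only indices from $a-1$ to $h-1-(b-a)$. Also $1<\pi(z_a)<p$, so $z_a$ is clean. This proves (2), and shows that $y_{h-i}$ is reached by at most $i$ of $z_2,\dots,z_b$. Each of the $i$ vertices $y_h,\dots,y_{h-i+1}$ is a ghost or precedes $y_{h-i}$ in $B$. So, by Lemma~\ref{lem:free}, the neighbors of $y_{h-i}$ counted in condition (iii) are at most $k-i$ vertices of $N[v]$, the vertex $u$, and at most $i$ vertices of $T$. This proves (1). Finally, $\pi(z_{b+3})>h$, so (3) follows from~\eqref{eq:pi} and Lemma~\ref{lem:free}.
\end{proof}

In both cases below we have $t\le7$. We order the clean vertices first, and put the rest of $A$ after them. By Lemma~\ref{lem:many}, these last vertices have positions at least $31\ge t+1+23$, so they satisfy (ii$'$).

\medskip
\emph{Case 1: there are at most eight thin vertices in total.} By Lemma~\ref{lem:many}, there are at least 38 thick vertices. Take the three bundles with the most thick vertices, or all bundles if $J<3$. Together they have at least 23, and the largest has at least 8. For a bundle with $g\ge6$ thick vertices, Lemma~\ref{lem:tops} lets us put $z_2,\dots,z_b$ into $T$, and their number can be anything from 1 to $g-5$. So we can choose $t=7$ vertices in this way, including $z_2,z_3,z_4$ from the largest bundle. Let $B$ be the concatenation of the corresponding sets. It satisfies (iii).

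Begin the order of $T$ with $z_4,z_3,z_2$ from the largest bundle. Then (i$'$) holds by Lemma~\ref{lem:tops}(2). By Lemma~\ref{lem:tops}(3), at most $7+3\cdot4=19$ thick vertices lie in $T$ or have an outer neighbor in $B$. At most ten others are dirty. So at least nine clean vertices outside $T$ have no outer neighbor in $B$. Put nine of them in positions $8,\dots,16$, followed by the other clean vertices. Clean vertices have cost at most 8, so (ii$'$) holds. This contradicts the Main Reducibility Lemma.

\medskip
\emph{Case 2: there are at least nine thin vertices in total.} It suffices to find $B$ and a single clean vertex forming $T$ such that (i$'$) and (iii) hold, and two thin vertices outside $T$ have no outer neighbor in $B$. Indeed, put these two in positions 2 and 3, then the other thin vertices, and then the other clean vertices. The latter have positions at least 10, so (ii$'$) holds throughout.

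By Lemma~\ref{lem:many}, some bundle has at least ten interior vertices. Say that $g$ of them are thick and $\tau$ are thin. If $\tau\le2$, then $g\ge8$. Use Lemma~\ref{lem:tops} with $b=4$ and $T=\{z_4\}$. The thin vertices in other bundles have no outer neighbor in $B$, so we are done.

Assume that $\tau\ge3$. We claim that some thin vertex $x$ reaches a free vertex $y$ and fails to reach another free vertex $y'$. Note that $p\ge\max\{g,\tau+1\}$. If $\tau\ge4$, then $p\ge6$, so at least two vertices are free. The right end of the second thin span is free, and so is the left end of the third. These two spans share at most one entry, so one of the two thin vertices is as claimed. If $\tau=3$, then $p\ge g\ge7$, so at least three vertices are free. The middle thin span lies within $y_2,\dots,y_{p-1}$. It is not this whole interval, since then $\pi$ would take at most four values. So one of its ends is free, which proves the claim.

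Since $c(x)=2$, we have $y\in S$. Let $T=\{x\}$ and $B=(y',y)$, omitting $y'$ if it is a ghost. Condition (i$'$) is clear, and (iii) follows from Lemma~\ref{lem:free}. Each entry is reached by at most two thin vertices, so at least five thin vertices have no outer neighbor in $B$. Again we contradict the Main Reducibility Lemma. This proves Theorem~\ref{helper}, and with it the Main Theorem. \qed

\bigskip
We have no reason to think that the thresholds 26 and 66 are sharp. In particular, we were unable to decide whether the hypothesis on 5-cycles can be dropped when $26\le\Delta\le65$. Our proof also does not address correspondence coloring, which is treated in~\cite{CCP}, or the $L(p,q)$-labelings considered in~\cite{CJ}.

\section*{Appendix}

The \emph{list chromatic number} $\chil(F)$ of a graph $F$ is the least $r$ such that $F$ can be properly colored from any lists of $r$ colors assigned to its vertices. In the online version, an adversary repeatedly presents a nonempty set of uncolored vertices, and we color an independent subset of it. The \emph{paint number} $\chi_p(F)$ is the least $r$ such that we can always color each vertex by the $r$th time it is presented. Always $\chi(F)\le\chil(F)\le\chi_p(F)$.

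A spanning subgraph of an oriented graph is \emph{Eulerian} if each vertex has equal indegree and outdegree in it. An orientation is \emph{Alon--Tarsi} if the number of Eulerian subgraphs with an even number of edges differs from the number with an odd number of edges. Treating vertices as variables, the \emph{graph polynomial} of $F$ is $\prod_{xy\in E(F)}(x-y)$, defined up to sign. The \emph{outdegree monomial} of an orientation is $\prod_x x^{d^+(x)}$. Alon and Tarsi~\cite{AT} showed that the coefficient of this monomial is, up to sign, the difference between the two numbers above. They deduced that if $F$ has an Alon--Tarsi orientation with all outdegrees less than $r$, then $\chil(F)\le r$. Schauz~\cite{schauz} proved that the same hypothesis gives $\chi_p(F)\le r$.

\end{document}
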